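\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\pc}{\mathfrak p_{\rm c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
{\Large\bf The Exact Range of Voiculescu's Theorems\\ for Nonseparable $C^*$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\kappa$ be an infinite cardinal. We show that Voiculescu's
noncommutative Weyl--von Neumann theorem holds for all algebras of
density at most $\kappa$ if and only if his bicommutant theorem does,
and if and only if $\kappa$ is less than the convex
pseudointersection number. This bound can exceed $\mathfrak p$. Two
questions of Vaccaro are thereby answered.
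\end{abstract}

\parskip2mm

\section{Introduction}

Throughout, $H$ is a separable, infinite dimensional Hilbert space,
$\K(H) \subset B(H)$ is the ideal of compact operators and $\pi : B(H)
\to Q(H)$ is the quotient map onto the Calkin algebra. The {\em
density} of a set of operators is the least cardinality of a norm
dense subset. Suppose that $A \subset B(H)$ is a unital
$C^*$-subalgebra, $L$ is a separable Hilbert space and $\sigma : A \to
B(L)$ is a unital completely positive (u.c.p.) map vanishing on $A
\cap \K(H)$. When $A$ is separable, Voiculescu's Theorem ([Vo], [Ar])
provides isometries $V_n : L \to H$ such that, for every $a \in A$,
$$\sigma(a) - V_n^* a V_n \in \K(L) \quad {\rm and} \quad \| \sigma(a)
- V_n^* a V_n \| \to 0. \eqno(*)$$
A well known consequence is that each separable unital
$C^*$-subalgebra of $Q(H)$ equals its bicommutant in $Q(H)$.

With nets in place of sequences much of the theory survives without
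separability (cf.\ [Ha]), but $(*)$ itself fails for the atomic masa.
Vaccaro proved that $(*)$ holds whenever the density of $A$ is less
than the pseudointersection number $\mathfrak p$, and that
consistently it fails at some density below the continuum $\mathfrak
c$ (cf.\ [Va]). He left two questions open. Is the bound $\mathfrak p$
optimal? Does the bicommutant theorem also extend to densities below
$\mathfrak p$, at least for separably representable algebras?

There is a combinatorial obstruction to $(*)$. By a {\em measure} we
will always mean a finitely supported probability measure. A family
${\cal F}$ of sets is {\em centered} if its finite subfamilies have
nonempty intersection, and a sequence of measures $\mu_n$ {\em
concentrates} on ${\cal F}$ if $\mu_n(X) \to 1$ for each $X \in {\cal
F}$. The {\em convex pseudointersection number} $\pc$ is the least
size of a centered family of subsets of $\N$ on which no sequence of
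measures concentrates. Allowing only point masses defines $\mathfrak
p$, so $\mathfrak p \leq \pc$. (See [BP], [BF] for this kind of
convergence and its relation to the density zero ideal.)

Let ${\cal F}$ be centered. If its members have a common point, a
constant sequence concentrates on it. Otherwise ${\cal F}$ lies in a
free ultrafilter ${\cal U}$. Let $A \subset B(\ell^2)$ be generated by
$1$ and the diagonal projections $p_X$, $X \in {\cal F}$, and let
$\chi$ be the character of $A$ given by the limit along ${\cal U}$.
For $\sigma = \chi$, $(*)$ asks for unit vectors $\xi_n$ with $\langle
a\xi_n, \xi_n \rangle \to \chi(a)$. The distributions $|\xi_n|^2$,
suitably truncated, then concentrate on ${\cal F}$. Thus $(*)$ fails
at density $\pc$. Our main result says that neither of Voiculescu's
theorems fails any earlier.

\begin{theorem}
For an infinite cardinal $\kappa$ the following are equivalent.
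\begin{enumerate}
\item[(i)] $\kappa < \pc$.
\item[(ii)] Isometries satisfying $(*)$ exist for all $A$ and $\sigma$
as above such that $A$ has density at most $\kappa$.
\item[(iii)] If $A$ is as in (ii) and $\rho$ is a unital
representation of $A$ on a separable space $L$ which vanishes on $A
\cap \K(H)$, then there are unitaries $U_n : H \to H \oplus L$ such
that, for every $a \in A$, the operators $U_n a U_n^* - a \oplus
\rho(a)$ are compact and tend to zero in norm.
\item[(iv)] Every unital $C^*$-subalgebra $A \subset Q(H)$ of density
at most $\kappa$ equals its bicommutant in $Q(H)$.
\end{enumerate}
When these conditions hold, for $A$ as in (iv) and $x \in Q(H)$ we
have
$${\rm dist}(x, A) = \max \{ \| xk - kx \| : k \in A' \cap Q(H), \ 0
\leq k \leq 1 \}.$$
\end{theorem}

In particular Vaccaro's second question has a positive answer, with no
representability assumption. The next result, together with Theorem
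1.1, answers the first: the bound $\mathfrak p$ cannot be proved
optimal in ZFC.

\begin{theorem}
Assume GCH and let $\lambda > \aleph_1$ be regular. There is a ccc
forcing extension in which $\mathfrak p = \aleph_1$, $\mathfrak c =
\lambda$ and the conditions of Theorem 1.1 hold for every infinite
$\kappa < \mathfrak c$.
\end{theorem}

Vaccaro obtains $(*)$ by running Arveson's proof through Martin's
axiom for $\sigma$-centered posets, which is unavailable at $\mathfrak
p$. Below $\pc$ we can only produce random approximations, each
requirement being met with high probability. For (ii) we place these
approximations far apart and superpose them. For (iv) there may be no
separable representation to absorb, and we build an element of the
commutant directly by iterating the superposition.

\section{Proofs of Main Results}

Until the proof of Theorem 1.1 we fix an infinite $\kappa < \pc$. Given
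orthogonal finite rank projections $Q_0, Q_1, \ldots$ with sum $1$, an
operator $t$ is {\em tridiagonal} if $Q_i t Q_j = 0$ for $|i - j| >
1$. The {\em support} of an operator $V$ with values in $H$ is $\{ i :
Q_i V \neq 0 \}$. Part (a) of our first lemma says that $\pc$ is at
most the bounding number $\mathfrak b$. The other two parts are
standard consequences (for (c), cf.\ [Fa, Section 9.7]).

\begin{lemma}
(a) Given at most $\kappa$ functions from a countable set to $\N$,
there is one function which dominates each of them off a finite set.

(b) Given at most $\kappa$ null sequences, there are positive integers
$r_n \to \infty$ such that $r_n \delta_n \to 0$ for each of the given
sequences $(\delta_n)$.

(c) If $E \subset B(H)$ has density at most $\kappa$, the $Q_i$ can be
chosen so that every element of $E$ is the sum of a tridiagonal
operator and a compact operator.
\end{lemma}

{\noindent\it Proof.} (a) We may assume that the functions $f_\alpha$
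are defined on $\N$ and nondecreasing. The sets $\{ (n,m) : n \geq l,
\ m \geq f_\alpha(n) \}$ form a centered family, so some sequence
$\mu_k$ concentrates on them. Passing to a subsequence, we have $\mu_k
\{ (n,m) : n \geq k \} > 1/2$. Let $g(k)$ be the largest second
coordinate in the support of $\mu_k$. For fixed $\alpha$ and large $k$
that support contains a pair with $n \geq k$ and $m \geq f_\alpha(n)$.
Hence $g(k) \geq f_\alpha(k)$.

(b) For each sequence choose $f(l)$ with $|\delta_n| \leq l^{-2}$ for
$n \geq f(l)$. Dominate these functions by a strictly increasing $g$.
Put $r_n = l$ for $g(l) \leq n < g(l+1)$, $l \geq 1$, and $r_n = 1$
for $n < g(1)$.

(c) Let $P_n$ project onto the first $n$ vectors of an orthonormal
basis. For $b$ in a dense subset of $E$ of size at most $\kappa$,
choose $f_b(n)$ so that
$$\| (1 - P_m) b P_n \| + \| P_n b (1 - P_m) \| \leq 2^{-n} \quad
\mbox{for } m \geq f_b(n).$$
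Dominate the $f_b$ by a function $g$ with $g(n) > n$. Put $n_0 = 0$,
$n_{i+1} = g(n_i)$, $Q_i = P_{n_{i+1}} - P_{n_i}$ and $T(b) =
\sum_{|i-j| \leq 1} Q_i b Q_j$. Then
$$b - T(b) = \sum_i \big( (1 - P_{n_{i+2}}) b Q_i + Q_i b (1 -
P_{n_{i+2}}) \big)$$
is a norm convergent sum of finite rank operators. As $\| T \| \leq
3$, the difference $b - T(b)$ is compact for all $b \in E$. $\Box$

The definition of $\pc$ gives no control over how the atoms of one
measure are related to each other. The next lemma supplies that
control.

\begin{lemma}
Let ${\cal F}$ be a proper filter on a countable set $\Omega$,
generated by at most $\kappa$ sets, and let $Y(\omega) \in {\cal F}$
be given for each $\omega \in \Omega$. Then there are $\omega_1,
\omega_2, \ldots \in \Omega$ and disjointly supported measures $\nu_k$
on the positive integers such that $\omega_n \in Y(\omega_m)$ whenever
$m < n$, and
$$\nu_k \{ n : \omega_n \in X \} \to 1 \quad \mbox{for every } X \in
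{\cal F}.$$
\end{lemma}

{\noindent\it Proof.} Let ${\cal F}_0$ be a base for ${\cal F}$ of
size at most $\kappa$, and let $\mu'_i$ concentrate on it. By Lemma
2.1(b) there are $r_i \to \infty$ with $r_i \mu'_i(\Omega \setminus X)
\to 0$ for all $X \in {\cal F}_0$. We define measures $\mu_n$ with
supports $S_n$ recursively. Let $Y_n \in {\cal F}$ be the intersection
of the sets $Y(\omega)$ for $\omega \in S_1 \cup \dots \cup S_{n-1}$.
Pick $i \geq n$ with $r_i \geq n$ and $\mu'_i(Y_n) \geq 1/2$, and let
$\mu_n$ be $\mu'_i$ conditioned on $Y_n$. Then $n \mu_n(\Omega
\setminus X) \to 0$ for $X \in {\cal F}_0$. Any choice of $\omega_n
\in S_n$ will satisfy the first conclusion.

Call $Z \subset S_n$ {\em large} if $\mu_n(S_n \setminus Z) < 1/(2n)$.
Consider the countable set of pairs $(n, G)$, where $G$ is a
collection of at most $n$ large subsets of $S_n$. The sets
$$X' = \{ (n,G) : X \cap S_n \in G \}, \qquad X \in {\cal F}_0,$$
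together with the tails $\{ (n,G) : n \geq l \}$, form a centered
family. Let $\lambda_k$ concentrate on it. After passing to a
subsequence and conditioning on tails, we may assume that the first
marginals $\nu_k$ of the $\lambda_k$ have disjoint supports.

For $n$ in the support of $\nu_k$, let $G_n$ consist of those $Z$ for
which the conditional probability $\lambda_k(Z \in G \mid n)$ is at
least $1/2$. There are at most $2n$ such $Z$ and all are large, so
some $\omega_n \in S_n$ belongs to all of them. For the remaining $n$
choose $\omega_n \in S_n$ arbitrarily. If $X \in {\cal F}_0$,
$\nu_k(n) > 0$ and $\omega_n \notin X$, then $X \cap S_n \notin G_n$,
that is, $\lambda_k(X' \mid n) < 1/2$. Therefore
$$\nu_k \{ n : \omega_n \notin X \} \leq 2 (1 - \lambda_k(X')) \to 0.
\ \ \ \Box$$

We can now extend the matrix form of Glimm's lemma.

\begin{lemma}
Let $A \subset B(H)$ be a unital $C^*$-subalgebra of density at most
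$\kappa$ and choose $Q_i$ for $A$ as in Lemma 2.1(c). Let $\sigma : A
\to B(L)$ be a u.c.p.\ map vanishing on $A \cap \K(H)$, where $\dim L
< \infty$. Then there are isometries $V_k : L \to H$, whose supports
are finite and tend to infinity, such that $V_k^* a V_k \to \sigma(a)$
for every $a \in A$.
\end{lemma}

{\noindent\it Proof.} For each finite interval take a countable dense
subset of the isometries $L \to H$ supported in it, and let $\Omega$
be the union of these sets. Consider the subsets
$$\{ W : \| W^* a W - \sigma(a) \| < \epsilon \} \quad {\rm and} \quad
T_l = \{ W : Q_i W = 0 \mbox{ for } i \leq l \}$$
of $\Omega$, where $l \in \N$, $\epsilon > 0$ is rational and $a$ runs
through a dense subset of $A$ of size at most $\kappa$.

These sets form a centered family. Indeed, if $F \subset A$ is finite
then $\sigma|_{C^*(1,F)}$ extends to a u.c.p.\ map on $C^*(1,F) +
\K(H)$ which vanishes on $\K(H)$. The separable case of $(*)$ gives
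isometries $W'_j$ with $W_j'^* a W'_j \to \sigma(a)$ for $a \in F$ and
$Q_i W'_j \to 0$ for each $i$. For large $j$, cut $W'_j$ down to a
long finite interval beyond $l$, take the polar part, and approximate
it by an element of $\Omega$ supported in that interval.

Apply Lemma 2.2 with $Y(W) = T_{l+1}$, where $l$ is the largest point
of the support of $W$. We get measures $\nu_k$ and isometries $W_n$
such that $W_m^* t W_n = 0$ whenever $m \neq n$ and $t$ is
tridiagonal. Hence
$$V_k = \sum_n \nu_k(n)^{1/2} W_n$$
is an isometry and $V_k^* t V_k = \sum_n \nu_k(n) W_n^* t W_n$. If $t$
is replaced by a compact operator, both sides of this identity tend to
zero. So for $a \in A$ the difference between $V_k^* a V_k$ and
$\sum_n \nu_k(n) W_n^* a W_n$ tends to zero. The latter sum tends to
$\sigma(a)$ by the choice of the $\nu_k$. $\Box$

The next lemma is the main step towards the bicommutant theorem. Let
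$H = \bigoplus_m H_m$, where each $H_m$ is finite dimensional and has a
fixed orthonormal basis, and put ${\cal B} = \prod_m B(H_m)$. Call an
element of ${\cal B}$ {\em rational} if its matrix entries lie in
$\mathbb Q + i \mathbb Q$. Given unit vectors $\xi_m, \eta_m \in H_m$
and a measure $\nu$, we write
$$\xi_\nu = \sum_m \nu(m)^{1/2} \xi_m, \qquad \eta_\nu = \sum_m
\nu(m)^{1/2} \eta_m.$$

\begin{lemma}
Let $D \subset {\cal B}$ be a set of at most $\kappa$ rational
contractions which contains $1$ and is closed under products and
adjoints. Suppose that $\langle a \xi_m, \eta_m \rangle \to 0$ for
every $a \in D$. Then there are a positive contraction $h \in B(H)$
and disjointly supported measures $\nu_l$ such that $ha - ah$ is
compact for every $a \in D$, $\| h \xi_{\nu_l} - \xi_{\nu_l} \| \to 0$
and $\| h \eta_{\nu_l} \| \to 0$.
\end{lemma}

{\noindent\it Proof.} For a vector $\zeta$ let $[\zeta]$ be the
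positive operator $\langle \, \cdot \, , \zeta \rangle \zeta$. For a
finite set $J$ put $H_J = \bigoplus_{m \in J} H_m$ and ${\cal B}_J =
\bigoplus_{m \in J} B(H_m)$. We use the same letter for an element of
${\cal B}$ and its restriction to $H_J$.

A {\em system of depth $l$} consists of measures $\nu_n$ with disjoint
supports $J_n$ and, for each $n$ and each contraction $w \in {\cal
B}_{J_n}$, positive operators $e_n^0(w), \dots, e_n^l(w)$ on
$H_{J_n}$, subject to three conditions.
\begin{enumerate}
\item[(1)] $e_n^0(w) = [w \xi_{\nu_n}]$ and $e_n^l(w) \in {\cal
B}_{J_n}$.
\item[(2)] For each $a \in D$ there are nonnegative numbers
$\delta_n(a) \to 0$ such that, for all $n$, all contractions $w \in
{\cal B}_{J_n}$ and $1 \leq j \leq l$,
$$a \, e_n^{j-1}(w) \, a^* \leq 2 e_n^j(w) + \delta_n(a) 1.$$
\item[(3)] For each $w \in D$,
$$\theta_n(w) := \sum_m \nu_n(m) \min \{ 1, \langle e_n^l(w) \eta_m,
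\eta_m \rangle \} \to 0.$$
\end{enumerate}
We claim that systems of every depth exist. The point masses give one
of depth $0$, since then $\theta_n(w) = |\langle w \xi_n, \eta_n
\rangle|^2$.

Suppose we have a system of depth $l$. Choose $r_n \to \infty$ with
$r_n \delta_n(a) \to 0$ for all $a \in D$. Let $\Omega$ be the
countable set of pairs $(n,G)$, where $G$ is a set of at most $r_n$
rational contractions in ${\cal B}_{J_n}$. Consider the tails of
$\Omega$ and the sets
$$\{ (n,G) : a|_{H_{J_n}} \in G \}, \qquad \Big\{ (n,G) : \sum_{g \in
G} \theta_n(gw) < \epsilon \Big\},$$
where $a, w \in D$ and $\epsilon > 0$ is rational. They form a
centered family. To meet finitely many of them, let $G$ consist of the
restrictions of the relevant elements $a$, take $n$ large, and apply
(3) to the products $aw \in D$.

Apply Lemma 2.2 with $Y(n,G) = \{ (n',G') : n' > n \}$. It selects
one set $G_n$ for each $n$ in an infinite set, and gives disjointly
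supported measures $\mu_k$ on that set. For every $a \in D$,
$$\beta_k(a) := \mu_k \{ n : a|_{H_{J_n}} \notin G_n \} \to 0,$$
and for every $w \in D$ the function $n \mapsto \sum_{g \in G_n}
\theta_n(gw)$ tends to zero in $\mu_k$-probability. Define
$$\tilde\nu_k = \sum_n \mu_k(n) \nu_n, \qquad \tilde e_k^{\,0}(w) = [w
\xi_{\tilde\nu_k}], \qquad \tilde e_k^{\,j+1}(w) = \bigoplus_{\mu_k(n)
> 0} \ \sum_{g \in G_n} e_n^j(gw) \quad (0 \leq j \leq l).$$

We check that this is a system of depth $l+1$. Condition (1) is clear.
Condition (3) follows from the subadditivity of $\min \{ 1, \cdot \}$,
which gives
$$\tilde\theta_k(w) \leq \sum_n \mu_k(n) \min \Big\{ 1, \sum_{g \in
G_n} \theta_n(gw) \Big\} \to 0.$$
For $j \geq 2$, condition (2) is obtained by adding the old
inequalities. The error is at most the maximum of $r_n \delta_n(a)$
over the support of $\mu_k$, which tends to zero. For $j = 1$ write
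$$a w \xi_{\tilde\nu_k} = \sum_n \mu_k(n)^{1/2} a w \xi_{\nu_n} =
\zeta + \zeta',$$
where $\zeta$ collects the terms with $a|_{H_{J_n}} \in G_n$. Then $\|
\zeta' \|^2 \leq \beta_k(a)$. By the Cauchy--Schwarz inequality,
$[\zeta]$ is at most the sum of $[a w \xi_{\nu_n}]$ over those same
$n$, and hence at most $\tilde e_k^{\,1}(w)$. Thus
$$a \, \tilde e_k^{\,0}(w) \, a^* = [\zeta + \zeta'] \leq 2 [\zeta] + 2
[\zeta'] \leq 2 \tilde e_k^{\,1}(w) + 2 \beta_k(a) 1.$$
This proves the claim.

Now fix a system of depth $l \geq 1$. By Lemma 2.1(b) there are
$\epsilon_n \in (0,1]$ with $\epsilon_n \to 0$, $\epsilon_n^{-l}
\theta_n(1) \to 0$ and $\epsilon_n^{-l} \delta_n(a) \to 0$ for all $a
\in D$. Let $p_n^j$ be the spectral projection of $e_n^j(1)$ for the
interval $[\epsilon_n^j, \infty)$. Then $p_n^0 = [\xi_{\nu_n}]$, and
(2) gives
$$\| (1 - p_n^j) a p_n^{j-1} \|^2 \leq \epsilon_n^{1-j} \big( 2
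\epsilon_n^j + \delta_n(a) \big) \to 0 \qquad (a \in D, \ 1 \leq j
\leq l).$$
Since $p_n^l \in {\cal B}_{J_n}$, we also have
$$\| p_n^l \eta_{\nu_n} \|^2 = \sum_m \nu_n(m) \| p_n^l \eta_m \|^2
\leq \epsilon_n^{-l} \theta_n(1) \to 0.$$

Pass to the quotient $\prod_n B(H_{J_n}) / \bigoplus_n B(H_{J_n})$.
Taking $a = 1$ above shows that the resulting projections satisfy $p^0
\leq \dots \leq p^l$. As $D = D^*$, each $a \in D$ is tridiagonal with
respect to $p^0, \, p^1 - p^0, \dots, p^l - p^{l-1}, \, 1 - p^l$. The
average of the $p^j$ is a scalar on each of these pieces, and
consecutive scalars differ by $1/(l+1)$. Hence the positive
contractions $h_{l,n} = (l+1)^{-1} \sum_{j=0}^l p_n^j$ satisfy
$$\limsup_n \| h_{l,n} a - a h_{l,n} \| \leq \frac{2}{l+1} \quad (a
\in D), \qquad \| h_{l,n} \xi_{\nu_n} - \xi_{\nu_n} \| + \| h_{l,n}
\eta_{\nu_n} \| \to 0.$$

Do this for every $l$. By Lemma 2.1(a) we can choose $n(l)$ so that,
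for each $a \in D$, the commutator of $h_{l,n(l)}$ with $a$ has norm
at most $3/(l+1)$ for all but finitely many $l$, and so that any
larger choice of $n(l)$ has the same property. Take the $n(l)$ so
large that the corresponding measures have disjoint supports and the
errors on the two vectors are less than $1/l$. These measures and $h =
\bigoplus_l h_{l,n(l)}$ are as required. $\Box$

{\noindent\bf Proof of Theorem 1.1.} (i) $\Rightarrow$ (ii). By Lemma
2.3 we may assume that $L$ is infinite dimensional. As in [Ar], we
first reduce to block diagonal maps. Use Lemma 2.1(c) to choose $Q_i$
on $H$ for $A$, and $R_i$ on $L$ for $\sigma(A)$. Let $\gamma :
[0,\infty) \to \ell^2$ be the unit speed path which runs along quarter
circles through the basis vectors $e_0, e_1, \ldots$ in turn. For $r
\geq 1$ put
$$u_r(i) = \gamma \big( \log (\max \{ i, r \} / r) \big),$$
and define an isometry $S_r : L \to L \otimes \ell^2$ by $S_r \zeta =
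\zeta \otimes u_r(i)$ for $\zeta \in R_i L$.

The map $b \mapsto S_r^* (b \otimes 1) S_r$ multiplies the block $R_i
b R_{i'}$ by $\langle u_r(i'), u_r(i) \rangle$, and $\| u_r(i+1) -
u_r(i) \| \leq 1/\max \{ i, r \}$. If $b$ is tridiagonal, it follows
that $S_r^* (b \otimes 1) S_r - b$ is compact with norm at most $2 \|
b \| / r$. If $b$ has only finitely many nonzero blocks, this
difference has finite rank and vanishes for large $r$. So for every $b
\in \sigma(A)$ it is compact and tends to zero as $r \to \infty$.

The $j$th coordinate of $u_r(i)$ vanishes for all but finitely many
$i$. Thus the range of $S_r$ lies in $\bigoplus_j L_{r,j} \otimes e_j$
for some nonzero finite dimensional subspaces $L_{r,j} \subset L$. If
$\sigma_{r,j}$ is the compression of $\sigma$ to $L_{r,j}$, then
$$S_r^* (\sigma(a) \otimes 1) S_r = S_r^* \Big( \bigoplus_j
\sigma_{r,j}(a) \Big) S_r.$$

Fix a dense set $A_0 \subset A$ of size at most $\kappa$. Lemma 2.3
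gives a sequence of isometries for each $\sigma_{r,j}$. By Lemma
2.1(a) we can pick a term $W_{r,j}$ of each sequence so that, for
every $a \in A_0$,
$$\| W_{r,j}^* a W_{r,j} - \sigma_{r,j}(a) \| \leq 1/(r+j)$$
for all but finitely many pairs $(r,j)$. Going further out in the
sequences, we arrange that $W_{r,j}$ is supported beyond $r$ and that
different supports are at distance at least $2$. For fixed $r$ the
$W_{r,j}$ then add up to an isometry $W_r : \bigoplus_j L_{r,j} \to
H$. If $a = t + c$ with $t$ tridiagonal and $c$ compact, then
$$W_r^* a W_r - \bigoplus_j W_{r,j}^* a W_{r,j} = W_r^* c W_r -
\bigoplus_j W_{r,j}^* c W_{r,j}.$$
This operator is compact and its norm is at most $2 \| c W_r \| \to
0$. Hence the isometries $V_r = W_r S_r$ satisfy $(*)$ on $A_0$, and
by continuity on $A$.

(ii) $\Rightarrow$ (iii). This is the usual absorption argument (cf.\
[Ar]). Apply (ii) to the infinite multiple $\rho^\infty$ of $\rho$,
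acting on $L^\infty = L \oplus L \oplus \cdots$. Put $z_n = a V_n -
V_n \rho^\infty(a)$. Expanding $z_n^* z_n$ shows that the $z_n$ are
compact and tend to zero. Let $S : L^\infty \to L^\infty \oplus L$ be
a unitary intertwining $\rho^\infty$ with $\rho^\infty \oplus \rho$.
The required unitaries are
$$U_n \zeta = \big( (1 - V_n V_n^*) \zeta \oplus 0 \big) + (V_n \oplus
1) S V_n^* \zeta.$$

(iii) $\Rightarrow$ (i). Apply (iii) to the character $\chi$ from the
introduction and use the vectors $\xi_n = U_n^*(0 \oplus 1)$.

(i) $\Rightarrow$ (iv). It suffices to prove the distance formula. If
$0 \leq k \leq 1$ commutes with $a$, then $xk - kx$ is the commutator
of $x - a$ with $k - 1/2$, so its norm is at most $\| x - a \|$. It
remains to attain the value $d = {\rm dist}(x,A)$, which we may assume
is positive.

Let $f$ be a norm one functional on $C^*(A,x)$ with $f|_A = 0$ and
$f(x) = d$. Write $f = \langle \rho(\cdot) \xi, \eta \rangle$ for a
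unital representation $\rho$ and unit vectors $\xi, \eta$. The algebra
$E = \pi^{-1}(C^*(A,x))$ has density at most $\kappa$. Choose $Q_i$
for $E$, and apply Lemma 2.3 to the compression of $\rho \circ \pi$ to
the span of $\xi$ and $\eta$. We obtain unit vectors $\xi_m = V_m \xi$
and $\eta_m = V_m \eta$, $m \geq 1$, with
$$\langle b \xi_m, \eta_m \rangle \to f(\pi(b)) \qquad (b \in E).$$

After passing to a subsequence, we can divide $\N$ into consecutive
finite intervals $I_m$ so that the support of $V_m$ lies in $I_m$, at
distance at least $m$ from its endpoints. Put $H_m = \bigoplus_{i \in
I_m} Q_i H$, and let $\hat b \in {\cal B}$ denote the block diagonal
part of $b$. For $i \in I_m$ let $c_i = \min \{ 1, d_i/m \}$, where
$d_i$ is the distance from $i$ to the nearer endpoint of $I_m$. Set $g
= \sum_i c_i Q_i$. Then $g$ fixes every $\xi_m$ and $\eta_m$. Write
$\equiv$ for equality modulo $\K(H)$. Since $c_{i+1} - c_i \to 0$ and
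$c_i$ vanishes at the endpoints, treating tridiagonal and compact
operators separately gives
$$gb \equiv bg \equiv \hat b g \equiv g \hat b \qquad (b \in E).$$

Take at most $\kappa$ contractions $b \in \pi^{-1}(A)$ whose images
are dense in the unit ball of $A$. Perturb each $\hat b$ compactly to
a rational contraction in ${\cal B}$. Let $D$ be generated by these
perturbations and $1$ under products and adjoints. Each $w \in D$
satisfies $gw \equiv wg \equiv bg$ for some $b \in \pi^{-1}(A)$, since
this property passes to products and adjoints. The $\xi_m$ are weakly
null, so
$$\langle w \xi_m, \eta_m \rangle = \langle w g \xi_m, \eta_m \rangle
\to f(\pi(b)) = 0.$$

Let $h$ and $\nu_l$ be given by Lemma 2.4, and put $K = ghg$. For $w$
and $b$ as above we have $bK \equiv wK \equiv Kw \equiv Kb$. Hence the
positive contraction $k = \pi(K)$ commutes with $A$. Moreover $K
\xi_{\nu_l} - \xi_{\nu_l} \to 0$ and $K \eta_{\nu_l} \to 0$. If
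$\pi(y) = x$, then
$$\lim_l \langle (yK - Ky) \xi_{\nu_l}, \eta_{\nu_l} \rangle = \lim_l
\langle \hat y \xi_{\nu_l}, \eta_{\nu_l} \rangle = \lim_l \sum_m
\nu_l(m) \langle y \xi_m, \eta_m \rangle = d.$$
The $\xi_{\nu_l}$ are orthonormal, so $\| xk - kx \| \geq d$.

(iv) $\Rightarrow$ (i). Let ${\cal F}$ be a centered family of at most
$\kappa$ subsets of $\N$. We may assume it lies in a free ultrafilter
${\cal U}$. Take $H = \mathbb C^2 \otimes \ell^2$ and let $A$ be
generated by $1$ and the algebras $\pi(M_2 \otimes (1 - p_X))$, $X \in
{\cal F}$. The limit along ${\cal U}$ is a homomorphism $M_2 \otimes
(\ell^\infty/c_0) \to M_2$ which maps $A$ to the scalars. Thus $x =
\pi(e_{11} \otimes 1)$ is not in $A$, and (iv) gives $k \in A'$ with
$z = kx - xk \neq 0$.

Put $q_X = \pi(1 \otimes (1 - p_X))$. Both $q_X$ and $x q_X$ lie in
$A$, so $z q_X = 0$. Let $Z$ be a lift of $z$. Since $Z$ is not
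compact, $Z^*Z$ dominates a positive multiple of some infinite rank
projection $P$. Then $(1 \otimes (1 - p_X)) P$ is compact for each $X
\in {\cal F}$. An orthonormal sequence $\zeta_n$ in $PH$ therefore
satisfies $\| (1 \otimes p_X) \zeta_n \| \to 1$. The distributions of
the $\zeta_n$ over $\N$, suitably truncated, concentrate on ${\cal
F}$. $\Box$

We turn to Theorem 1.2. Fix a free ultrafilter ${\cal U}$ on $\N$. Its
Fubini power ${\cal U}^m$ is the ultrafilter of those $T \subset \N^m$
for which $\{ z : vz \in T \} \in {\cal U}^{m-1}$ for ${\cal
U}$-almost every $v \in \N$. (Juxtaposition denotes concatenation, and
${\cal U}^0$ is the trivial ultrafilter.) Let $\Omega$ be the set of
nonempty finite tuples from $\N$. For $t \in \Omega$, let $B_c(t)$
consist of the tuples of the same length which differ from $t$ in at
most $c$ places. Define a proper filter ${\cal G}$ on $\Omega$ by
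declaring that $Z \in {\cal G}$ if, for every $c$,
$$\{ t \in \N^m : B_c(t) \subset Z \} \in {\cal U}^m \quad \mbox{for
all sufficiently large } m.$$
A set $S \subset \Omega$ is {\em positive} if it meets every member of
${\cal G}$. Equivalently, for some $c$ and infinitely many $m$, the
ball $B_c(t)$ meets $S$ for ${\cal U}^m$-almost every $t$.

\begin{lemma}
Let $S$ be positive and let $f : S \to \N$ have no positive fiber.
There is a countable family of infinite subsets of $\N$ such that, for
each $Z \in {\cal G}$, the set $f(S \cap Z)$ contains all but finitely
many points of one of them.
\end{lemma}

{\noindent\it Proof.} Let $c$ and an infinite set $M$ of lengths
witness that $S$ is positive. For $m \in M$ and $t \in \N^m$, let
$g_m(t)$ be the least value of $f$ on $S \cap B_c(t)$, or $\infty$ if
this set is empty. For a shorter tuple $u$, let $g_m(u)$ be the limit
of $g_m(uz)$ along ${\cal U}^{m - |u|}$ in the compact space $\N \cup
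\{ \infty \}$. Then $g_m(u)$ is the limit of $g_m(uv)$ as $v$ runs
along ${\cal U}$.

Suppose first that $g_m(\emptyset)$ is finite for all but finitely
many $m \in M$. No value occurs for infinitely many $m$, since its
fiber would be positive. These values therefore form an infinite set.
Given $Z \in {\cal G}$ and a large $m \in M$, there is a $t$ with
$B_c(t) \subset Z$ and $g_m(t) = g_m(\emptyset)$. So $g_m(\emptyset)
\in f(S \cap Z)$, and this one set suffices.

Otherwise we use those of the sets $C_{m,u} = \{ g_m(uv) : v \in \N \}
\setminus \{ \infty \}$, for $m \in M$ and $|u| < m$, which are
infinite. Given $Z \in {\cal G}$, pick $m \in M$ such that
$g_m(\emptyset) = \infty$ and
$$T = \{ t \in \N^m : B_{c+1}(t) \subset Z, \ g_m(t) < \infty \} \in
{\cal U}^m.$$
Call $u$ {\em safe} if $\{ z : uz \in T \} \in {\cal U}^{m - |u|}$.
Let $u$ have maximal length among the safe tuples with $g_m(u) =
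\infty$. The definition of $T$ forces $|u| < m$. For ${\cal U}$-almost
every $v$ the tuple $uv$ is safe, and so $g_m(uv)$ is finite. These
values tend to $\infty$ along ${\cal U}$, so $C_{m,u}$ is infinite.

Fix $v_0$ such that $uv_0$ is safe, and let $b = g_m(uv)$ be any point
of $C_{m,u}$. There is a $z$ with $uv_0z \in T$ and $g_m(uvz) = b$.
Since $B_c(uvz) \subset B_{c+1}(uv_0z) \subset Z$, we get $b \in f(S
\cap Z)$. $\Box$

Following Brendle and Hru\v s\'ak [BH], say that a forcing {\em
strongly preserves $\omega$-hitting} if the following holds. For each
name $\dot X$ for an infinite subset of $\N$ there is a countable
family ${\cal C}$ of infinite sets such that any ground model set
which has infinite intersection with every member of ${\cal C}$ is
forced to have infinite intersection with $\dot X$.

Let $\mathbb L({\cal U})$ be Laver forcing for the filter ${\cal G}$.
Its conditions are trees of finite sequences from $\Omega$ which have
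a stem, and in which the set of immediate successors of each node at
or above the stem belongs to ${\cal G}$. Finitely many conditions with
the same stem have a common extension, so the forcing is
$\sigma$-centered. Given Lemma 2.5, the next proof is the rank and
iteration argument of [BH], which goes back to [BD].

\begin{lemma}
Every finite support iteration of forcings of the form $\mathbb
L({\cal U})$ strongly preserves $\omega$-hitting.
\end{lemma}

{\noindent\it Proof.} Consider a single step first. Let $\dot x_l \geq
l$ be the $l$th element of $\dot X$. A node $s$ {\em favors} $\dot x_l
= b$ if no condition with stem $s$ forces $\dot x_l \neq b$. Say that
$s$ has $l$-rank $0$ if it favors some value of $\dot x_l$. Otherwise
its $l$-rank is the least ordinal $\alpha$ for which the set of
$\omega$ such that $s\omega$ has $l$-rank less than $\alpha$ is
positive. Every node has an $l$-rank. If $s$ had none, there would be
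a condition with stem $s$ in which no node extending $s$ has one. But
the stem of an extension deciding $\dot x_l$ has $l$-rank $0$.

If $s$ has $l$-rank $1$, the set $S$ of $\omega$ for which $s\omega$
has $l$-rank $0$ is positive. For $\omega \in S$ let $f(\omega)$ be a
value favored by $s\omega$. No fiber of $f$ is positive, or else $s$
would favor the corresponding value. Put into ${\cal C}$ the sets
given by Lemma 2.5 for all such pairs $(l,s)$. Add those of the sets
$$C_s = \{ b : s \mbox{ favors } \dot x_l = b \mbox{ for some } l \}$$
which are infinite.

Let $B$ have infinite intersection with every member of ${\cal C}$,
let $T$ be a condition with stem $s$, and let $n \in \N$. We find an
extension of $T$ which forces some $b \in B$, $b > n$, into $\dot X$.
This is immediate if $C_s$ is infinite. If not, $s$ has nonzero
$l$-rank for some $l$. A node of $l$-rank $\alpha > 1$ has a positive
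set of successors with $l$-rank in $[1, \alpha)$, so $T$ contains a
node $s'$ of $l$-rank $1$ extending $s$. Apply Lemma 2.5 with $Z$ the
set of successors of $s'$ in $T$. We find $b \in B$, $b > n$, and a
node $s'\omega \in T$ which favors $\dot x_l = b$. The part of $T$
through $s'\omega$ has an extension forcing $\dot x_l = b$.

Now use induction on the length $\delta$ of the iteration. At a
successor step, take names for the countably many sets supplied by the
last forcing and apply the inductive hypothesis to each. If $\delta$
has uncountable cofinality then, by the ccc, $\dot X$ comes from an
earlier stage. Finally let $\delta = \sup_k \delta_k$ with $\delta_k <
\delta$. Let $\dot X_k$ be the stage $\delta_k$ name for the infinite
set of integers which some condition of the quotient forcing puts into
$\dot X$. Take the union of the families for the $\dot X_k$. A
condition forcing $B \cap \dot X \subset [0,n]$ belongs to some stage
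$\delta_k$, where it forces $B \cap \dot X_k \subset [0,n]$. So this
union works for $\dot X$. $\Box$

{\noindent\bf Proof of Theorem 1.2.} If $X \in {\cal U}$ and $\epsilon
> 0$, the tuples which have at least a fraction $1 - \epsilon$ of
their entries in $X$ form a member of ${\cal G}$. The generic sequence
of tuples added by $\mathbb L({\cal U})$ eventually stays in each
member of ${\cal G}$. Hence the empirical measures of these tuples
concentrate on ${\cal U}$.

Iterate such forcings $\lambda$ times with finite supports. Since
$\lambda^{<\lambda} = \lambda$, the usual bookkeeping ensures that, in
the final model, every centered family of fewer than $\lambda$ subsets
of $\N$ with empty intersection is contained in one of the
ultrafilters used. Thus $\pc = \mathfrak c = \lambda$.

Given countably many infinite sets, there is a set $B$ such that both
$B$ and its complement meet each of them in an infinite set. By Lemma
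2.6, every infinite subset of $\N$ in the extension is therefore split
by a ground model set. There are only $\aleph_1$ of those, so the
splitting number $\mathfrak s$ is $\aleph_1$. Since $\aleph_1 \leq
\mathfrak p \leq \mathfrak s$ (cf.\ [Bl]), we have $\mathfrak p =
\aleph_1$. $\Box$

Vaccaro also extended the uniqueness theorem for essential
representations to densities below $\mathfrak p$. Theorem 1.1 gives
the corresponding improvement.

\begin{corollary}
Let $A$ be a unital $C^*$-algebra of density less than $\pc$. Let
$\rho_1, \rho_2 : A \to B(H)$ be faithful unital representations whose
ranges contain no nonzero compact operator. Then there are unitaries
$U_n$ such that, for every $a \in A$, the operators $U_n \rho_1(a)
U_n^* - \rho_2(a)$ are compact and tend to zero in norm.
\end{corollary}

{\noindent\bf Proof.} By (iii), each of $\rho_1$ and $\rho_2$ is
equivalent in this sense to $\rho_1 \oplus \rho_2$. $\Box$

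We close with an example which explains why (iv) needed its own
argument.

\begin{example}
{\em Let $A$ be the tensor product of $\aleph_1$ copies of $M_2$. It
has no faithful representation on a separable Hilbert space ([FK,
Prop.\ 7.6]) and, being simple, no nonzero one. Every $C^*$-algebra of
density $\aleph_1$ embeds into $Q(H)$ ([FHV]), and by passing to a
corner we may take the embedding of $A$ to be unital. The classical
proof of the bicommutant theorem absorbs a representation of
$C^*(A,x)$ on a separable space, and here there is none. Nevertheless
$A$ equals its bicommutant as soon as $\pc > \aleph_1$, for instance
in the model of Theorem 1.2.}
\end{example}

In the other direction, Theorem 1.1 and Lemma 2.1(a) show in ZFC that
both of Voiculescu's theorems fail for some algebra of density at most
$\mathfrak b$. They therefore fail at density $\aleph_1$ in every
model of $\mathfrak b = \aleph_1$, however large the continuum is.
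This recovers the consistent failure below $\mathfrak c$ which was
obtained in [Va] by counting states in a Cohen extension.

\begin{thebibliography}{FHV}

\bibitem[Ar]{Ar} W. Arveson, {\em Notes on extensions of
$C^*$-algebras}, Duke Math. J. 44 (1977).

\bibitem[BD]{BD} J. E. Baumgartner and P. Dordal, {\em Adjoining
dominating functions}, J. Symbolic Logic 50 (1985).

\bibitem[Bl]{Bl} A. Blass, {\em Combinatorial cardinal characteristics
of the continuum}, in Handbook of Set Theory, Springer, 2010.

\bibitem[BF]{BF} P. Borodulin-Nadzieja and B. Farkas, {\em Cardinal
coefficients associated to certain orders on ideals}, Arch. Math.
Logic 51 (2012).

\bibitem[BP]{BP} P. Borodulin-Nadzieja and G. Plebanek, {\em On
sequential properties of Banach spaces, spaces of measures and
densities}, Czechoslovak Math. J. 60 (2010).

\bibitem[BH]{BH} J. Brendle and M. Hru\v s\'ak, {\em Countable
Fr\'echet Boolean groups: an independence result}, J. Symbolic Logic
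74 (2009).

\bibitem[Fa]{Fa} I. Farah, {\em Combinatorial Set Theory of
$C^*$-algebras}, Springer, 2019.

\bibitem[FHV]{FHV} I. Farah, I. Hirshberg and A. Vignati, {\em The
Calkin algebra is $\aleph_1$-universal}, Israel J. Math. 237 (2020).

\bibitem[FK]{FK} I. Farah and T. Katsura, {\em Nonseparable UHF
algebras I: Dixmier's problem}, arXiv:0906.1401.

\bibitem[Ha]{Ha} D. Hadwin, {\em Nonseparable approximate
equivalence}, Trans. Amer. Math. Soc. 266 (1981).

\bibitem[Va]{Va} A. Vaccaro, {\em Voiculescu's theorem for
nonseparable $C^*$-algebras}, arXiv:1811.09352.

\bibitem[Vo]{Vo} D. Voiculescu, {\em A non-commutative Weyl--von
Neumann theorem}, Rev. Roumaine Math. Pures Appl. 21 (1976).

\end{thebibliography}

\end{document}
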